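# A short proof of projectivity in the higher-rank DT/PT correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pavel and Tajakka proved that the moduli space of higher-rank PT-stable objects on a threefold is projective when rank and degree are coprime. They also proved that the Bridgeland moduli space on the DT/PT wall is projective. We deduce both results from Seshadri's criterion and one elementary estimate for families over a curve. The proof needs no restriction theorem, theta functions or geometric invariant theory.

## 1. Introduction

Let $(X,H)$ be a smooth connected polarized complex projective threefold, and let $v\in K_{\rm num}(X)$ have rank $r>0$. Fix a very ample multiple $\mathcal O(1)$ of $H$ and a point $x_0\in X$. For a class or complex $E$ of positive rank, put
$$\rho_E(k)=\frac{\chi(E(k))-\chi(E(k-1))}{\operatorname{rk}E},\qquad \rho=\rho_v .$$
Given a family of complexes $\mathcal E$ on $S\times X$, with projections $p$ to $S$ and $q$ to $X$, each $u\in K(X)$ defines a line bundle $\lambda(u)=\det Rp_*(\mathcal E\otimes q^*u)$ on $S$. Set
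$$u_n=r\rho(n)[\mathcal O_{x_0}]-r[\mathcal O(n)]+r[\mathcal O(n-1)],$$
$$L_n=\lambda(u_n),\qquad J=\lambda\big(r[\mathcal O_X]-\chi(v)[\mathcal O_{x_0}]\big).$$
The following moduli spaces, recalled in §2, are a priori proper algebraic spaces.

**Theorem.** *The following hold for all sufficiently large $n$.*

**(a)** *Suppose that $r$ and $H^2\operatorname{ch}_1(v)$ are coprime. For any PT-stability function $Z$ and all $b\gg0$, the bundle $J\otimes L_n^{\otimes b}$ descends to an ample line bundle on the coarse moduli space $M^{\rm PT}_Z(v)$.*

**(b)** *Suppose that $X$ has Picard rank one and admits double-tilt Bridgeland stability conditions. Let $\bar\sigma$ lie on the DT/PT wall for $v$. Then $L_n$ descends to an ample line bundle on $M_{\bar\sigma}(v)$. No coprimality is needed here.*

*In particular, both spaces are projective schemes.*

**Previous work.** For rank one and trivial determinant, projectivity in (a) follows from Le Potier's GIT construction of stable pairs [LP, PaTh]. In general, both projectivity statements are due to Pavel and Tajakka [PT, Theorems 1.1 and 6.7], following Tajakka's work on surfaces [Ta]. Theirs is the only proof I know. The general theory of Bridgeland moduli [AHLH, LLL+] gives properness.

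Their proof has three stages.

1. They prove that a determinant bundle is semiample, using Pavel's restriction theorem [Pa] and the theta functions of Álvarez-Cónsul and King [AK].
2. They study which points it separates, using syzygy estimates and the projective Gieseker moduli spaces of surfaces in $X$.
3. They prove ampleness on the fibres of the resulting map, using symmetric products and the Quot scheme embeddings of Beentjes and Ricolfi [BR].

**What is new.** The contribution here is the proof, which replaces all three stages by one estimate, Proposition 5. A family over a curve $C$ and a line bundle $A$ on $C$ give a complex $\Phi=Rq_*(\mathcal E\otimes p^*A)$ on $X$. For any $A$, the cohomology of twists of $\Phi$ bounds the number of times $C$ passes through a given stable point. For a suitable $A$, this cohomology is bounded linearly by the degree of the determinant bundle on $C$. Together, these bounds give Seshadri's inequality.

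We use no result of [PT], nor the projectivity of any other moduli space. We bypass, and do not reprove, their intermediate semiampleness theorem for stacks [PT, Theorem 4.2].

**Credit for ideas.** The transform $\Phi$ appears in the Bayer–Macrì positivity lemma [BM], where it gives nefness. Lemma 2 is a variant of Le Potier's inequality [HL, Theorem 4.4.1], and Lemma 3 is a form of the Enriques–Severi lemma. Numerical ampleness criteria were applied to moduli spaces by Kollár [Ko1] and Cornalba [Co].

## 2. Background

A torsion-free sheaf $F$ is *2-semistable* if $\rho_{F'}(k)\le\rho_F(k)$ for every nonzero $F'\subset F$ and $k\gg0$. It is *2-stable* if the inequality is strict whenever $\operatorname{rk}F'<\operatorname{rk}F$. This is 2-Gieseker stability, which compares reduced Hilbert polynomials modulo constants.

Let $\mathcal S(v)$ be the set of $E\in D^b(X)$ of class $v$ such that $\mathcal H^0(E)$ is 2-semistable, $\mathcal H^1(E)$ has finite length, and all other cohomology sheaves vanish. Call a complex *admissible* if it has positive rank and is a direct summand of an object of $\mathcal S(v)$. If $E$ is admissible, then $\mathcal H^0(E)$ is 2-semistable and $\rho_E=\rho_{\mathcal H^0(E)}=\rho$.

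We use the following foundational facts, which are also the starting point of [PT].

**(F1) Boundedness** [Ma, Theorem 4.8]. The sheaves $\mathcal H^0(E)$, for $E\in\mathcal S(v)$, form a bounded family. Indeed, they are slope semistable, and their Hilbert polynomials exceed that of $v$ by nonnegative constants.

**(F2) PT moduli** [Lo1, Lemma 3.3; Lo2, Theorem 1.1 and Proposition 2.24]. In case (a), every PT-semistable object $E$ of class $v$ is stable and lies in $\mathcal S(v)$. It satisfies $\operatorname{Hom}(\mathcal O_x[-1],E)=0$ for all $x\in X$. The sheaf $\mathcal H^0(E)$ is slope stable, hence 2-stable. The stack of these objects is of finite type and is a $\mathbb G_m$-gerbe over the proper algebraic space $M^{\rm PT}_Z(v)$.

**(F3) The wall** [JLMM, Proposition 5.1, based on JM]. The double-tilt stability conditions of [BMT] have central charge
$$-\operatorname{ch}_3^\beta+(s+\tfrac16)\alpha^2\operatorname{ch}_1^\beta+i\big(\operatorname{ch}_2^\beta-\tfrac{\alpha^2}2\operatorname{ch}_0\big).$$
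The DT/PT wall is the part of the left branch of the hyperbola $\operatorname{ch}_2^\beta(v)=\frac{\alpha^2}{2}\operatorname{ch}_0(v)$ lying beyond the largest tilt wall for $v$. For $\bar\sigma$ on this wall, the objects $\mathcal O_x[-1]$ are stable of a common phase. Let $\mathcal P$ be the finite-length abelian category of semistable objects of that phase. Its objects of class $v$ are exactly those of $\mathcal S(v)$.

**(F4) Bridgeland moduli** [PiT; AHLH, Theorem 7.25 and Example 7.29]. For each class $w$, the stack of objects of $\mathcal P$ of class $w$ is of finite type and has a proper good moduli space $M(w)$. Its closed points correspond to polystable objects. By definition, $M_{\bar\sigma}(v)=M(v)$.

We also use these general facts about such spaces.

- Over the stable locus the stack is a $\mathbb G_m$-gerbe, since stable objects are simple [Li, Corollary 4.3.3].
- A line bundle descends uniquely if the stabilizers of closed points act trivially on it [Al, Theorem 10.3].
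- Good moduli spaces commute with products and are universal for maps to algebraic spaces [Al].
- A map from a smooth projective curve to the moduli space lifts to the stack after a finite cover [Ta, Lemma 5.4].

**Conventions.** Tensor products, restrictions and the dual $E^\vee$ are derived. For a complex $P$, let $h^i(P)$ be the dimension of its $i$-th hypercohomology group, and put
$$\|P\|=\sum_i h^i(P).$$
This quantity is subadditive in exact triangles. For a complex $W$ and an effective Cartier divisor $\Delta$, there are exact sequences
$$0\to\mathcal H^i(W)/I_\Delta\mathcal H^i(W)\to\mathcal H^i(W|_\Delta)\to\operatorname{Tor}_1(\mathcal H^{i+1}(W),\mathcal O_\Delta)\to0. \tag{1}$$

Fix a finite map $\pi:X\to\mathbb P^3$ with $\pi^*\mathcal O(1)=\mathcal O(1)$, and let $\delta$ be its degree. The letter $D$ always denotes the preimage of a plane $\Pi\subset\mathbb P^3$.

By (F1) there are integers $c,n_0\ge0$ such that, for every admissible $E$ with $F=\mathcal H^0(E)$:

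- $\pi_*F$ embeds in a direct sum of copies of $\mathcal O_{\mathbb P^3}(c)$;
- $H^i(F(k))=0$ for $i>0$ and $k\ge n_0-1$.

For the first property, choose $c$ so that $\mathcal Hom(\pi_*F,\mathcal O(c))$ is globally generated. It follows that
$$H^i(E(k))=0\quad(i\ge2,\ k\ge n_0-1),\qquad H^i(E(-m))=0\quad(i\le0,\ m>c). \tag{2}$$

## 3. Three elementary lemmas

Let $L$ be a line bundle on a proper algebraic space $M$ over $\mathbb C$. A *curve in $M$* is a nonconstant map $f:C\to M$ from a smooth connected projective curve. Say that $L$ is *positive at* $z\in M(\mathbb C)$ if there is an integer $N>0$ such that
$$\deg f^{-1}(z)\le N\deg f^*L \tag{3}$$
for every curve in $M$. Here $f^{-1}(z)$ is the scheme-theoretic fibre, which may be empty.

**Lemma 1 (Seshadri).** *If $L$ is positive at $z$, then $L^d\cdot Y>0$ for every integral closed subspace $Y\ni z$ of dimension $d>0$.*

*Proof.* This is the usual argument; see [La, Theorem 1.4.13] and [Ko2]. By Chow's lemma, choose a projective variety $Y'$ mapping birationally onto the blow-up of $Y$ at $z$. Let $\mu:Y'\to Y$ be the induced map and $B$ the pullback of the exceptional divisor.

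The class $N\mu^*L-B$ is nef. On curves not contracted by $\mu$, this is (3). On contracted curves, it holds because $-B$ is pulled back from a relatively ample divisor. Kleiman's theorem [La, Theorem 1.4.9] now gives
$$0\le(N\mu^*L-B)^d=N^d(L^d\cdot Y)-\operatorname{mult}_zY. \qquad\square$$

The Nakai–Moishezon criterion holds for proper algebraic spaces [Ko1, Theorem 3.11]: $L$ is ample if $L^{\dim Y}\cdot Y>0$ for all integral closed $Y$ of positive dimension. So a line bundle that is positive at every point is ample.

**Lemma 2.** *After increasing $n_0$, the following holds. Let $E$ be admissible, and let $F'\subset\mathcal H^0(E)$ have rank $r'>0$. If $D$ is general with respect to $F'$, then*
$$h^0(F'(k)|_D)\le r'\rho(k)\qquad\text{for all }k\ge n_0.$$
*The inequality is strict unless $\rho_{F'}=\rho$.*

*Proof.* Put $s=\delta r'$ and $B(k)=(k+1)(k+2)/2$. Intersect $\pi_*F'\subset\mathcal O(c)^{\oplus N}$ with the coordinate flag. This gives a filtration with $s$ nonzero factors, each a subsheaf of $\mathcal O_{\mathbb P^3}(c)$. Write them as $I_{Z_j}(a_j)$, where $a_j\le c$ and $\dim Z_j\le1$.

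On a general plane $\Pi$, the sheaf $I_{Z_j}$ restricts to the ideal $I_j$ of a finite scheme, say of length $e_j$. Thus
$$h^0(F'(k)|_D)\le\sum_jh^0(I_j(k+a_j)),\qquad r'\rho_{F'}(k)=\sum_jB(k+a_j)-e,$$
where $e=\sum e_j$.

The leading term of $r'\rho(k)$ is $sk^2/2$. We may therefore fix $c'\ge0$, independently of $F'$, such that for each $1\le r'\le r$ the polynomial
$$(s-1)B(k+c)+B(k-c')-r'\rho(k)$$
is linear with negative slope. Take $n_0\ge c'$ so large that these polynomials are negative for $k\ge n_0$. This proves the strict inequality whenever some $a_j<-c'$.

Otherwise all $a_j$ lie in $[-c',c]$. Then
$$Q(k)=\sum_jB(k+a_j)-r'\rho(k)=e+r'\big(\rho_{F'}(k)-\rho(k)\big)$$
belongs to a fixed finite set of polynomials of degree at most one. Semistability gives $Q(k)\le e$ for $k\gg0$.

A finite scheme of length $e_j$ imposes at least $\min(e_j,d+1)$ conditions on forms of degree $d\ge0$. Hence
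$$h^0(F'(k)|_D)-r'\rho(k)\le Q(k)-\min(e,\ k-c'+1).$$
If $Q$ is nonconstant, its slope is negative, so the right side is eventually negative. If $Q$ is constant, then $Q\le e$, with equality only if $\rho_{F'}=\rho$, and the assertion holds as soon as $k-c'+1>Q$. In both cases the threshold depends only on $Q$, so one $n_0$ suffices. $\square$

Lemma 2 concerns only subsheaves defined on $X$, and $D$ may depend on the subsheaf. This is why no restriction theorem is needed.

**Lemma 3.** *If $E$ is admissible and $\operatorname{Hom}(\mathcal O_x[-1],E)=0$ for all $x\in X$, then $H^1(E(-m))=0$ for $m\gg0$.*

*Proof.* The hypothesis and the torsion-freeness of $\mathcal H^0(E)$ give $\operatorname{Hom}(\mathcal O_x,E[i])=0$ for $i\le1$. By Serre duality, $H^j(E^\vee\otimes\mathcal O_x)=0$ for $j\ge2$. By Nakayama's lemma, $\mathcal H^j(E^\vee)=0$ for $j\ge2$. Serre vanishing now gives $H^1(E(-m))^*=H^2(E^\vee\otimes\omega_X(m))=0$ for $m\gg0$. $\square$

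## 4. Families over a curve

Let $C$ be a smooth connected projective curve, and let $\mathcal E\in D^b(C\times X)$ have admissible fibres $E_t$ for all $t\in C(\mathbb C)$. For a line bundle $A$ on $C$, put
$$\Phi=\Phi_A=Rq_*(\mathcal E\otimes p^*A)\in D^b(X).$$
If $\chi(E_t\otimes u)=0$, then Riemann–Roch on $C$ gives $\deg\lambda(u)=\chi(\Phi\otimes u)$ for every $A$. In particular,
$$\tfrac1r\deg L_k=\rho(k)\operatorname{rk}\Phi-\chi(\Phi(k)|_D). \tag{4}$$
The quadratic terms in (4) cancel, so $\deg L_k$ is an affine function of $k$. If the fibres have class $v$, then also
$$\deg J=r\chi(\Phi)-\chi(v)\operatorname{rk}\Phi. \tag{5}$$

**Lemma 4.** *The following hold for every $A$.*

*(i) Let $P\in D^b(X)$. Suppose that one of the groups $H^{i-1}(E_t\otimes P)$ and $H^i(E_t\otimes P)$ vanishes for all $t$, and the other vanishes for some $t$. Then $H^i(\Phi\otimes P)=0$.*

*(ii) Let $0\ne E\in D^b(X)$. Suppose that $\mathcal E|_{\Delta\times X}\cong\mathcal O_\Delta\boxtimes E$ for an effective divisor $\Delta\subset C$, and that $\operatorname{Hom}(E,E_t)=0$ for some $t$. Then*
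$$\deg\Delta\le\sum_j\|\Phi(k_j)\|,$$
*where the finite list of integers $k_j$ depends only on $E$.*

*Proof.* Put $W=Rp_*(\mathcal E\otimes q^*P)\otimes A$ and $W^i=\mathcal H^i(W)$. Then
$$W|_t\cong R\Gamma(E_t\otimes P),\qquad h^i(\Phi\otimes P)=h^0(C,W^i)+h^1(C,W^{i-1}).$$

(i) By (1), if $H^j(E_t\otimes P)$ vanishes for some $t$, then $W^j$ is torsion. If it vanishes for all $t$, then $W^j=0$ and $W^{j+1}$ is torsion-free. Under either hypothesis, therefore, $W^i=0$ and $W^{i-1}$ is torsion.

(ii) Take $P=E^\vee$. Then $W^0$ is torsion, and $\mathcal H^0(W|_\Delta)\cong\mathcal O_\Delta\otimes\operatorname{Hom}(E,E)$. By (1),
$$\deg\Delta\le\operatorname{length}W^0+\operatorname{length}(W^1)_{\rm tors}\le\|\Phi\otimes E^\vee\|.$$
Take a left resolution of $E^\vee$ by finite sums of line bundles $\mathcal O(k)$, and cut it off far to the left. This gives a bounded complex $P'$ and a triangle $P'\to E^\vee\to R[N]$, with $R$ a sheaf and $N\gg0$. The second map vanishes because $X$ is smooth, so $E^\vee$ is a direct summand of $P'$. Hence $\|\Phi\otimes E^\vee\|\le\sum_j\|\Phi(k_j)\|$, where the $\mathcal O(k_j)$ are the line bundles occurring in $P'$. $\square$

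Now fix $n>n_0$ and put $\ell=\deg L_n$. We write $O(\ell)$ for a quantity of absolute value at most $N\ell$. The constant $N$ may depend on $X,\mathcal O(1),v,n$ and on the integers $k,m$ below, but **not on $C$ or $\mathcal E$**.

**Proposition 5.** *We always have $\ell\ge0$. Suppose moreover that some fibre $E=E_{t_0}$ has $\mathcal H^0(E)$ 2-stable and $H^1(E(-m))=0$, where $m>c$. Then $A$ can be chosen so that, for every $k\in\mathbb Z$,*
$$\operatorname{rk}\Phi=O(\ell),\qquad\|\Phi(k)\|=\chi(\Phi)+O(\ell).$$
*If in addition $E$ is a sheaf, then $\|\Phi(k)\|=O(\ell)$.*

*Proof.* For the first assertion, let $t_0$ be any point. Put $E=E_{t_0}$ and $F=\mathcal H^0(E)$.

*Step 1: the choice of $A$.* By (1) and Nakayama's lemma, $\mathcal E$ has no cohomology in negative degrees. Again by (1), $\mathcal H^0(\mathcal E)$ is flat over $C$ with torsion-free fibres, so it is torsion-free. Therefore
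$$\mathcal H^0(\Phi_A)=q_*(\mathcal H^0(\mathcal E)\otimes p^*A)$$
is torsion-free for every $A$.

Each $E_t$ is a vector bundle outside a subset of dimension at most one. So $\mathcal E$ is a vector bundle outside a closed subset of dimension at most two, which cannot dominate $X$. Thus $\mathcal E$ restricts to a vector bundle $V$ on the generic fibre $C_{\mathbb C(X)}$ of $q$, and
$$\operatorname{rk}\mathcal H^i(\Phi_A)=h^i(V\otimes A).$$

**Choose $A\in\operatorname{Pic}(C)$ of least degree such that $H^1(V\otimes A)=0$.** It exists by Serre vanishing and Riemann–Roch. The bundle $V\otimes A$ is not generically generated by its global sections. Otherwise evaluation would be surjective at a general $t\in C(\mathbb C)$, giving $H^1(V\otimes A(-t))=0$ and contradicting minimality. Consequently, none of the subsheaves $V\otimes A(-jt_0)$, for $j\ge0$, is generically generated either.

Put $G_j=\mathcal H^0(\Phi_{A(-jt_0)})$. The triangles
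$$\Phi_{A(-(j+1)t_0)}\to\Phi_{A(-jt_0)}\to E$$
give a filtration $G_0\supset G_1\supset\cdots$ whose factors $F_j=G_j/G_{j+1}$ embed in $F$. For $j\gg0$, the sheaf $G_j$ is torsion-free of rank zero, hence zero. At the generic point of $X$, the map $G_j\to F$ is evaluation of sections of $V\otimes A(-jt_0)$ at $t_0$, so it is not surjective. Thus
$$\operatorname{rk}F_j<\operatorname{rk}F,\qquad\sum_j\operatorname{rk}F_j=h^0(V\otimes A)=\operatorname{rk}\Phi. \tag{6}$$

*Step 2: the basic inequality.* Choose $D$ general for Lemma 2 applied to the finitely many nonzero $F_j$. Require also that $D$ miss the support of $\mathcal H^1(E)$ and contain no associated point of $\mathcal H^1(\Phi)$. By (1), the complex $\Phi|_D$ has no cohomology in negative degrees, and $\mathcal H^0(\Phi|_D)=G_0|_D$.

Put $\varepsilon=1/r^2$ if $F$ is 2-stable, and $\varepsilon=0$ otherwise. Since $r\rho(k)\in\mathbb Z$, a strict inequality in Lemma 2 has a gap of at least $1/r\ge r'/r^2$. So Lemma 2 and (6) give, for $k\ge n_0$,
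$$h^0(\Phi(k)|_D)\le\sum_jh^0(F_j(k)|_D)\le(\rho(k)-\varepsilon)\operatorname{rk}\Phi. \tag{7}$$
For these $k$, (2) gives $H^i(E_t(k)|_D)=0$ for all $t$ and all $i\ge2$. Also $H^1(E(k)|_D)=H^1(F(k)|_D)=0$. By Lemma 4(i), $H^i(\Phi(k)|_D)=0$ for $i\ge2$. Substituting (7) into (4) yields
$$\tfrac1r\deg L_k\ \ge\ \varepsilon\operatorname{rk}\Phi+h^1(\Phi(k)|_D)\ \ge\ 0\qquad(k\ge n_0). \tag{8}$$
In particular $\ell\ge0$. From now on assume the further hypotheses, so that $\varepsilon=1/r^2$.

*Step 3: all twists on $D$.* The numbers $\deg L_{n-1}$ and $\deg L_{n+1}$ are nonnegative and sum to $2\ell$. Hence (8) and (7) give $\operatorname{rk}\Phi=O(\ell)$ and
$$\|\Phi(k)|_D\|=O(\ell) \tag{9}$$
for $k=n-1,n,n+1$. The Koszul complex of the coordinates on $\Pi$ pulls back to an exact sequence
$$0\to\mathcal O_D\to\mathcal O_D(1)^{\oplus3}\to\mathcal O_D(2)^{\oplus3}\to\mathcal O_D(3)\to0.$$
Tensor it with twists of $\Phi$. By subadditivity of $\|\cdot\|$, the bound (9) for three consecutive integers implies it for the next integer on either side. So (9) holds for every $k$.

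*Step 4: from $D$ to $X$.* The triangle $\Phi(k-1)\to\Phi(k)\to\Phi(k)|_D$ and (9) give
$$h^i(\Phi(k))-h^i(\Phi(k-1))=O(\ell) \tag{10}$$
for all $i$ and $k$. Only $0\le i\le4$ can contribute. By (2) and Lemma 4(i):

- $H^i(\Phi(-m))=0$ for $i\le1$, using $H^1(E(-m))=0$;
- $H^i(\Phi(n))=0$ for $i\ge3$;
- $H^2(\Phi(n))=0$ if $E$ is a sheaf, since then $H^1(E(n))=0$.

Together with (10), these give $h^i(\Phi(k))=O(\ell)$ for $i\ne2$, and also for $i=2$ if $E$ is a sheaf. In all cases,
$$\|\Phi(k)\|=h^2(\Phi)+O(\ell)=\chi(\Phi)+O(\ell). \qquad\square$$

## 5. Proof of the theorem

Let $M$ be either $M_Z^{\rm PT}(v)$ or a space $M(w)$ whose objects are all admissible. Let $z=[E]$ be a stable point, and let $f:C\to M$ be a curve. A finite cover of $C$ multiplies both sides of (3) by its degree. So in proving (3) we may assume that $f$ comes from a family $\mathcal E$.

Put $\Delta=f^{-1}(z)$. The fibre of the stack over $z$ is $B\mathbb G_m$, and line bundles on $\Delta$ are trivial. Hence $\mathcal E|_{\Delta\times X}\cong\mathcal O_\Delta\boxtimes E$. For $t\notin\Delta$, the object $E_t$ is semistable, has the same class as the stable object $E$, and is not isomorphic to it. Thus $\operatorname{Hom}(E,E_t)=0$. By Lemma 4(ii), for every $A$,
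$$\deg f^{-1}(z)\le\sum_j\|\Phi_A(k_j)\|, \tag{11}$$
where the list $(k_j)$ depends only on $z$.

### Part (a)

The classes $u$ defining $J$ and $L_n$ satisfy $\chi(v\otimes u)=0$. Scalars therefore act trivially on both bundles, and they descend to $M^{\rm PT}_Z(v)$.

By (F2) and Lemma 3, each PT-stable object $E$ has $\mathcal H^0(E)$ 2-stable and $H^1(E(-m))=0$ for some $m>c$. This vanishing is an open condition and the stack is quasi-compact, so finitely many values of $m$ suffice. Thus Proposition 5 applies to all families over curves, with uniform constants. Combined with (5), it gives
$$r\|\Phi(k)\|=\deg J+O(\ell). \tag{12}$$
Taking $k=0$, we find an integer $b_0\ge0$ such that $\deg J\ge-b_0\ell$ for all families.

Fix an integer $b>b_0$, and put $d=\deg(J\otimes L_n^{\otimes b})=\deg J+b\ell$. Then $d\ge\ell\ge0$ and $d\ge\deg J$. So (12) gives $\|\Phi(k)\|\le N_kd$, with $N_k$ independent of the family. By (11), the bundle $J\otimes L_n^{\otimes b}$ is positive at every point. It is therefore ample. $\square$

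### Part (b)

We prove positivity at stable points, and then reduce to that case by taking direct sums.

*Stable summands.* Let $S$ be a $\bar\sigma$-stable direct summand of some $E\in\mathcal S(v)$, not of the form $\mathcal O_x[-1]$. By Schur's lemma,
$$\operatorname{Hom}(S,\mathcal O_x[-1])=0=\operatorname{Hom}(\mathcal O_x[-1],S)\qquad\text{for all }x.$$
The first equality says that $\mathcal H^1(S)=0$, so $S$ is a sheaf. The second gives $H^1(S(-m))=0$ for $m\gg0$, by Lemma 3.

Moreover, $S$ is 2-stable. Otherwise there is an exact sequence $0\to S'\to S\to S''\to0$ of nonzero 2-semistable sheaves with polynomial $\rho$. Replacing the summand $S$ of $E$ by $S'\oplus S''$ gives another object of $\mathcal S(v)$. By (F3), both $S'$ and $S''$ then lie in $\mathcal P$, contradicting the stability of $S$.

*Positivity at stable points.* Let $w$ be the class of an admissible object, such as $v$. Every object of $\mathcal P$ of class $w$ is admissible: add a complementary summand of class $v-w$ and use (F3).

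Consider a polystable object $\bigoplus S_i^{\oplus m_i}$ of class $w$. Its automorphism group $\prod\mathrm{GL}_{m_i}$ acts on the fibre of $L_n$ through $\prod\det^{\chi(S_i\otimes u_n)}$. Each $S_i$ is admissible or a shifted skyscraper sheaf, so all these exponents vanish. Hence $L_n$ descends to $M(w)$.

By Proposition 5, $L_n$ is nef on $M(w)$. If a curve passes through a stable point $z=[S]$, the sheaf case of Proposition 5 applies, with $m$ depending only on $S$. Then (11) gives $\deg f^{-1}(z)=O(\ell)$. So $L_n$ is positive at every stable point of $M(w)$.

The objects $\mathcal O_x[-1]$ form a family over $X$, namely the shifted structure sheaf of the diagonal. For this family, $L_n=\det(u_n)^{-1}=\mathcal O_X(r)$. This bundle is positive at every point, as one sees by cutting a curve with a general hyperplane through that point.

*Direct sums.* Consider the countably many decompositions
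$$v=w_1+\dots+w_a+l\,[\mathcal O_x[-1]],$$
where $l\ge0$ and the $w_i$ are classes of admissible objects. For each of them, direct sum induces a morphism
$$\psi:M(w_1)\times\dots\times M(w_a)\times X^l\to M(v).$$
It is proper, and it has finite fibres by the Jordan–Hölder theorem. Hence it is finite.

The pullback $\psi^*L_n$ is the exterior tensor product of the nef bundles $L_n$ on the factors. It is positive at every tuple $z=(z_i)$ of stable objects. Indeed, a curve $f$ in the product has a nonconstant component $f_i$, and
$$\deg f^{-1}(z)\le\deg f_i^{-1}(z_i)\le N\deg f_i^*L_n\le N\deg f^*\psi^*L_n,$$
where $N$ is the largest of the constants for the points $z_i$.

Finally, let $Y\subset M(v)$ be an integral closed subspace of dimension $d>0$. For each $\psi$, consider the irreducible components of $\psi^{-1}(Y)$ that contain a tuple of stable objects. Every closed point of $Y$ represents a direct sum of stable objects, so the images of these components cover $Y(\mathbb C)$. They form a countable collection of closed subsets. Since $\mathbb C$ is uncountable, one such component $Y'$ maps onto $Y$. Give $Y'$ its reduced structure. Since $\psi$ is finite, Lemma 1 gives
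$$\deg(Y'/Y)\,(L_n^d\cdot Y)=(\psi^*L_n)^d\cdot Y'>0.$$
By the Nakai–Moishezon criterion, $L_n$ is ample on $M_{\bar\sigma}(v)$. $\square$

**Remark.** Numerically, $J$ is a negative multiple of the bundle called $L_0$ in [PT]. The sign in (a) therefore differs from the one printed in [PT, Theorem 5.10]. Our sign is forced whenever $M_Z^{\rm PT}(v)$ contains a curve with $\ell=0$, since (11) and (12) give $\deg J>0$ on such a curve. This does not affect their projectivity statement.
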